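\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\numberwithin{equation}{section}

\title[Automorphisms with soluble centralizers]{Coprime automorphisms with soluble centralizers\\ and the derived length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an elementary abelian $q$-group acting coprimely on a finite group $G$, and suppose that $C_G(a)$ is soluble of derived length at most $d$ for every $a\in A^{\#}$. The known bounds for the derived length of $G$ require the rank of $A$ to grow exponentially with $d$. We show that rank five is enough for every $d$.

If $|A|\geq q^5$, then $G$ is soluble of $\{d,q\}$-bounded derived length (Theorem A3).

If an elementary abelian $q$-group of order at least $q^5$ acts coprimely on a profinite group $G$ and all its nontrivial elements have soluble centralizers, then $G$ is soluble (Theorem B).
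\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a group of automorphisms of a finite group $G$ such that the action is coprime, that is, $(|A|,|G|)=1$. Write $A^{\#}$ for $A\setminus\{1\}$. If $A$ is elementary abelian and noncyclic, then the centralizers $C_G(a)$, $a\in A^{\#}$, generate $G$, and many properties shared by these subgroups pass to the whole group. For instance, Ward \cite{Ward} proved that $G$ is nilpotent if $A$ has rank at least three and all these centralizers are nilpotent. Shumyatsky \cite{Sh} obtained the following quantitative form of this result.
\medskip

{\bf Theorem A1.} {\it Let $q$ be a prime and let an elementary abelian group $A$ of order $q^3$ act coprimely on a finite group $G$. If $C_G(a)$ is nilpotent of class at most $c$ for all $a\in A^{\#}$, then $G$ is nilpotent of $\{c,q\}$-bounded class.}
\medskip

As usual, a quantity is called $\{a,b,\dots\}$-bounded if it does not exceed some function of $a,b,\dots$ alone.

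Suppose now that the centralizers are soluble of derived length at most $d$. If $A$ has rank at least three, then $G$ is soluble by Glauberman's theorem on soluble signalizer functors \cite{Gla}, and its Fitting height is $d$-bounded by a theorem of Thompson \cite{Th}. Neither result says anything about the derived length of a $p$-group. In this direction the best result known to us is the next theorem. It was conjectured in \cite{Sh}, where the case of rank at most four was treated, and proved by Acciarri and Shumyatsky \cite{AS2}.
\medskip

{\bf Theorem A2.} {\it Let $q$ be a prime and let an elementary abelian group $A$ of order $q^r$, where $r\geq 2^e+2$, act coprimely on a finite group $G$. If $C_G(a)^{(e)}$ is nilpotent of class at most $c$ for all $a\in A^{\#}$, then $G^{(e)}$ is nilpotent of $\{c,q,r\}$-bounded class.}
\medskip

With $c=1$ and $e=d-1$ this bounds the derived length of $G$ as soon as $A$ has rank at least $2^{d-1}+2$. A similar exponential condition appears in \cite{AS1}. It comes from placing all $2^e$ entries of a derived commutator inside one centralizer. This raises the question whether some fixed rank suffices for all $d$. Our main result gives a positive answer.
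\medskip

{\bf Theorem A3.} {\it Let $q$ be a prime, $d$ a positive integer, and let an elementary abelian $q$-group $A$ of order at least $q^5$ act coprimely on a finite group $G$. If $C_G(a)$ is soluble of derived length at most $d$ for all $a\in A^{\#}$, then $G$ is soluble of $\{d,q\}$-bounded derived length.}
\medskip

This improves the rank supplied by Theorem A2 for every $d\geq3$. There is no restriction on the primes dividing $|G|$, and the bound does not depend on them.

Rank two is not enough, even for $d=1$. Take a prime $p\equiv1\pmod q$, let $R=\mathbb Z/p^k\mathbb Z$, and let $\omega\in R^{\times}$ have order $q$. The matrix $x=\mathrm{diag}(1,\omega,\dots,\omega^{q-1})$ and the permutation matrix $y$ of the cycle $(1,\dots,q)$ induce by conjugation an action of an elementary abelian group of order $q^2$ on $G=1+pM_q(R)$. Each nonscalar matrix $x^iy^j$ has distinct eigenvalues modulo $p$, so its centralizer is abelian. However, the derived length of $G$ tends to infinity with $k$. We do not know whether ranks three and four suffice in Theorem A3; our argument does not reach these cases.

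We also obtain a profinite version. Automorphisms of a profinite group $G$ are assumed continuous, and the action of a finite $q$-group is coprime if $G$ is an inverse limit of finite $q'$-groups.
\medskip

{\bf Theorem B.} {\it Let $q$ be a prime and let an elementary abelian $q$-group $A$ of order at least $q^5$ act coprimely on a profinite group $G$. If $C_G(a)$ is soluble for all $a\in A^{\#}$, then $G$ is soluble. If $C_G(a)$ has an open soluble subgroup for all $a\in A^{\#}$, then so does $G$.}
\medskip

The essential case is that of a finite $p$-group. As in \cite{KS2,Sh}, we split the associated Lie ring into the centralizers of the maximal subgroups of $A$, and use the fact that a few of these always lie in a common $C_G(a)$. The Lie ring may have smaller derived length than the group, so we use it only to find generators of suitable subgroups. This leads to a solubility criterion (Proposition \ref{criterion}). We then show that a suitably minimal counterexample contains another counterexample which satisfies the criterion.

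In Sections 2--4 the group $A$ has order exactly $q^5$, and $p$ denotes a prime different from $q$. Put $V=\mathrm{Hom}(A,\mathbb Z/q\mathbb Z)$. Subspaces of $V$ of dimension $1$, $2$ and $4$ are called lines, planes and hyperplanes. For a subspace $U$, let $A_U$ be the intersection of the kernels of the elements of $U$. If $A$ acts on a group or a Lie ring $H$, we write
$$H_U=C_H(A_U).$$
Thus $H_U\leq H_W$ whenever $U\leq W$, and $H_W=C_H(a)$ for some $a\in A^{\#}$ if $W$ is a hyperplane. The following standard facts on coprime action (see \cite[Chapters 5 and 6]{Go}) are used freely.

If $N$ is an $A$-invariant normal subgroup of a finite $q'$-group $H$, then $(H/N)_U=H_UN/N$.

If $M$ is a finite abelian $p$-group acted on by $A$, then $M=\sum_\ell M_\ell$, where $\ell$ runs over the lines. Hence for any fixed line $\ell$ we have $M=\sum_P M_P$, where $P$ runs over the planes containing $\ell$.

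Commutators are left-normed, and $[X,{}_nY]=[X,Y,\dots,Y]$ with $n$ entries $Y$. For subgroups $X\leq H$, the normal closure of $X$ in $H$ is denoted by $X^H$.

\section{Some results on Lie rings}
All Lie rings in this section are finite of $p$-power order. We begin with a special case of an extension of Kreknin's theorem due to Khukhro and Shumyatsky \cite{KS1}. For completeness we include a proof, which follows Kreknin's method \cite{Kr}.

\begin{theorem}\label{kreknin}
Let $a$ be an automorphism of a Lie ring $L$ such that $a^q=1$ and $[L,{}_nC_L(a)]=0$. Then $L$ is soluble of $\{n,q\}$-bounded derived length.
\end{theorem}

\begin{proof}
Extend the scalars by a primitive $q$th root of unity. Then $L=L_0\oplus\dots\oplus L_{q-1}$ is graded modulo $q$ by the eigenspaces of $a$, and $[L,{}_nL_0]=0$. For a graded subring $K$, let $K\langle k\rangle$ be the subring generated by $K_0$ and $K_{k+1},\dots,K_{q-1}$. We show by induction on $k$ that there is an $\{n,k\}$-bounded number $f_k$ such that $K^{(f_k)}\leq K\langle k\rangle$ for all $K$. Clearly we can take $f_0=0$.

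Let $1\leq k\leq q-1$ and $f=f_{k-1}$. The $k$th component of $K\langle k-1\rangle'$ is spanned by elements $[u,x]$ with $u\in K_j$, $x\in K_i$, where $i\in\{0,k,\dots,q-1\}$ and $i+j\equiv k\pmod q$. If $i>k$, then also $j>k$. Otherwise $\{i,j\}=\{0,k\}$. Therefore
$$(K^{(f+1)})_k\leq[K_k,K_0]+K\langle k\rangle.$$
Applying this successively to $K$, $K^{(f+1)}$, $K^{(2f+2)},\dots$, we get
$$(K^{(n(f+1))})_k\leq[K_k,{}_nK_0]+K\langle k\rangle=K\langle k\rangle.$$
The induction hypothesis for $K^{(n(f+1))}$ now shows that $f_k=n(f+1)+f$ is suitable. Finally, $L\langle q-1\rangle=L_0$ is nilpotent of class at most $n$.
\end{proof}

The next lemma is proved by an argument of the kind used in \cite{Sh,AS2}.

\begin{lemma}\label{nil}
Let $A$ act on a Lie ring $L$, and suppose that $[L,{}_nL_\ell]=0$ for every line $\ell$. Then $L$ is nilpotent of $\{n,q\}$-bounded class.
\end{lemma}

\begin{proof}
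Let $h$ be the number of lines. We first note that if $B$ is an $A$-invariant subring of derived length at most $k$, then
\begin{equation}\label{acts}
[L,{}_rB]=0\quad\text{for } r=(hn)^k.
\end{equation}
Indeed, the subgroups $[L,{}_jB']$ are $B$-invariant, and $B$ acts on their successive quotients by commuting operators. Since $B=\sum_\ell B_\ell$, any product of $hn$ of these operators is zero. So (\ref{acts}) follows by induction on $k$.

Next we show by induction on $\dim U\geq1$ that $L_U$ has $\{n,q\}$-bounded derived length. This is clear for lines. Let $W$ have codimension one in $U$, where $\dim U\geq2$. By induction and (\ref{acts}) we have $[L,{}_rL_W]=0$ for some $\{n,q\}$-bounded $r$. Since $L_W$ is the centralizer in $L_U$ of any element of $A_W\setminus A_U$, Theorem \ref{kreknin} applies to $L_U$. This completes the induction. The lemma follows from (\ref{acts}) with $B=L_V=L$.
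\end{proof}

We will need a form of Lemma \ref{nil} in which ideals are replaced by subrings.

\begin{proposition}\label{cover}
Let $A$ act on a Lie ring $L$. Let $\ell_1,\dots,\ell_s$ be lines, not necessarily distinct, and let $J_i$ be an $A$-invariant ideal of $L_{\ell_i}$. Suppose that $L_\ell=\sum_{\ell_i=\ell}J_i$ for every line $\ell$. Denote by $T_i(m)$ the subring generated by $[L,{}_mJ_i]$. Then for every $m\geq1$ there is an $\{m,s,q\}$-bounded number $c$ such that
$$\gamma_c(L)\leq T_1(m)+\dots+T_s(m).$$
\end{proposition}

\begin{proof}
First we show that $[T_i(3m),L]\leq T_i(m)$. Since $T_i(3m)\leq T_i(m)$, it is enough to consider $[w,z]$, where $z\in L$ and $w=[u,y_1,\dots,y_{2m}]$ with $u\in[L,{}_mJ_i]$ and $y_1,\dots,y_{2m}\in J_i$. By repeated use of the identity
$$[[v,y],z]=[[v,z],y]-[v,[z,y]],$$
the element $[w,z]$ is a sum of elements of the subgroups
$$[[u,[z,{}_kJ_i]],{}_{2m-k}J_i],\qquad 0\leq k\leq 2m.$$
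If $k\leq m$, such a subgroup lies in $[L,{}_mJ_i]$. If $k>m$, then $[u,[z,{}_kJ_i]]\leq T_i(m)$, and $T_i(m)$ is $J_i$-invariant. This proves the inclusion. Consequently
\begin{equation}\label{loss}
[T_i(3^km),{}_jL]\leq T_i(m)\quad\text{whenever } 0\leq j\leq k.
\end{equation}

Put $m_s=m$ and $m_i=3^{m_{i+1}+\dots+m_s}m$ for $i=s-1,\dots,0$. Let $n=m_0$ and let $I$ be the ideal of $L$ generated by all the subgroups $[L,{}_nJ_j]$. We have $L=\sum_iJ_i$, and interchanging two adjacent entries $z,z'$ in a commutator $[x,\dots,z,z',\dots]$ changes it by a shorter commutator with entry $[z,z']$. Hence $I$ is the sum of the subgroups
$$[[L,{}_nJ_j],{}_{a_1}J_1,\dots,{}_{a_s}J_s],\qquad a_1,\dots,a_s\geq0.$$
If $a_i<m_i$ for all $i$, then by (\ref{loss}) this subgroup lies in $T_j(m)$. Otherwise let $i$ be the largest index with $a_i\geq m_i$. Then by (\ref{loss}) the subgroup lies in $T_i(m)$. Thus $I\leq\sum_iT_i(m)$.

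For $\ell_i=\ell$ the subgroups $[L,{}_kJ_i]$ are $L_\ell$-invariant. Among any $sn$ elements of $\bigcup_{\ell_i=\ell}J_i$ there are $n$ belonging to the same $J_i$. It follows that $[L,{}_{sn}L_\ell]\leq I$ for every line $\ell$. By Lemma \ref{nil} the ring $L/I$ is nilpotent of $\{m,s,q\}$-bounded class, as required.
\end{proof}

\section{On the associated Lie ring of a $p$-group}
Let $H$ be a finite $p$-group acted on by $A$. We use the Lie ring
$$L(H)=\bigoplus_{i\geq1}\gamma_i(H)/\gamma_{i+1}(H),$$
whose bracket is induced by commutation in $H$ (see \cite{Khu}). It is generated by its component of degree one, and $\gamma_c(L(H))$ is the sum of the components of degree at least $c$. Each subgroup $X\leq H$ determines a subring
$$L(H,X)=\bigoplus_{i\geq1}(X\cap\gamma_i(H))\gamma_{i+1}(H)/\gamma_{i+1}(H)$$
of order $|X|$. The group $A$ acts on $L(H)$, and $L(H,X)_U=L(H,X_U)$ if $X$ is $A$-invariant. Note also that if $\gamma_c(L(H))\leq\sum_iL(H,X_i)$, then $\gamma_c(H)$ is generated by its intersections with the subgroups $X_i$.

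The following lemma is in the spirit of the generation results of \cite{GS,AS1}.

\begin{lemma}\label{focal}
Suppose that $H$ is generated by $A$-invariant subgroups $K_1,\dots,K_s$. Let $U$ be a subspace of $V$, and let $W_1,\dots,W_s$ be subspaces containing $U$ such that $K_i\leq H_{W_i}$. Put
$$Y_i=H_U\cap K_i^{H_{W_i}}.$$
Then each $Y_i$ is an $A$-invariant normal subgroup of $H_U$, and
$$L(H)_U=\sum_iL(H,Y_i),\qquad H_U=Y_1\cdots Y_s.$$
\end{lemma}

\begin{proof}
Write $R_i=K_i^{H_{W_i}}$. Since $H_U\leq H_{W_i}$, the subgroup $Y_i$ is normal in $H_U$, and it is clearly $A$-invariant. For a subspace $W$, let $\pi_W$ be the projection of $L(H)$ onto $L(H)_W$ given by averaging over $A_W$. Then $\pi_U(L(H,R_i))=L(H,Y_i)$, and $\pi_U=\pi_U\pi_{W_i}$.

The additive group of $L(H)$ is generated by the elements $\bar x$ and $[u,\bar x]$, where $u$ is homogeneous and $\bar x$ is the image in $H/H'$ of an element $x$ of some $K_i$. We have $\bar x\in L(H,R_i)$. Moreover,
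$$\pi_{W_i}([u,\bar x])=[\pi_{W_i}(u),\bar x]\in L(H,R_i),$$
because $\pi_{W_i}(u)\in L(H,H_{W_i})$ and $R_i$ is normal in $H_{W_i}$. Applying $\pi_U$ gives the first equality. The second follows by comparing orders.
\end{proof}

\begin{lemma}\label{planes}
For every $n\geq1$ there is an $\{n,q\}$-bounded number $c$ such that $\gamma_c(H)$ is contained in the subgroup $K$ generated by all $\gamma_n(H_P)$, where $P$ is a plane.
\end{lemma}

\begin{proof}
Let $L=L(H)$. For every line $\ell$ we have
$$[L,{}_nL_\ell]=\sum_{P\geq\ell}[L_P,{}_nL_\ell]\leq L(H,K).$$
Proposition \ref{cover}, with the subrings $L_\ell$ as the $J_i$, gives $\gamma_c(L)\leq L(H,K)$.
\end{proof}

\section{Proof of Theorem A3}
We start with a lemma on operator groups of nilpotent groups. It uses Kaloujnine's theorem: a group acting faithfully on another group, and centralizing the factors of an invariant series of normal subgroups of length $k$, is nilpotent of class less than $k$ (see \cite[III.2]{Hu}).

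\begin{lemma}\label{stab}
Let a group $S$ act on a nilpotent group $\Lambda$ of class at most $c$. For every $k\geq1$ there is a $\{c,k\}$-bounded number $n$ such that $[\Lambda,\gamma_n(S)]\leq[\Lambda,{}_kS]$.
\end{lemma}

\begin{proof}
Put $T_j=[\Lambda,{}_jS]$. We claim that there are a $\{c,k\}$-bounded number $r$ and an $S$-invariant normal subgroup $R$ of $\Lambda$ such that
\begin{equation}\label{between}
T_r\leq R\leq T_k.
\end{equation}
If $c=1$, take $R=T_k$. Let $c>1$ and $Z=\gamma_c(\Lambda)$. By induction on $c$ there is an $S$-invariant normal subgroup $B$ with $T_b\leq B\leq T_kZ$ for some $\{c,k\}$-bounded $b$. Since $Z$ is central, $B'\leq T_k$.

Regard $M=B/B'$ as a right module for $\Lambda\rtimes S$, and let $\Delta$ be the augmentation ideal of $\mathbb ZS$. Let $\mathcal E$ be the image of $\mathbb Z\Lambda$ in $\mathrm{End}(M)$, and let $\mathcal I$ be the image of the augmentation ideal of $\mathbb Z\Lambda$. Then $\mathcal I^c=0$, and $S$ acts on $\mathcal E$ by conjugation. The action on $\mathcal E/\mathcal I$ is trivial. For $i\geq1$ the $S$-module $\mathcal I^i/\mathcal I^{i+1}$ is a quotient of the $i$th tensor power of $\Lambda/\Lambda'B$. Since $\Delta^b$ annihilates $\Lambda/\Lambda'B$, it follows that $\Delta^{ib}$ annihilates $\mathcal I^i/\mathcal I^{i+1}$. Thus the additive subgroups $\mathcal E_j=[\mathcal E,{}_jS]$ satisfy $\mathcal E_e=0$ for some $\{c,k\}$-bounded $e$.

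For $u\in M$, $\sigma\in S$ and $\alpha\in\mathcal E$ we have
$$u(\sigma-1)\alpha=u\,\alpha^{\sigma^{-1}}(\sigma-1)+u\,(\alpha^{\sigma^{-1}}-\alpha).$$
Hence $M\Delta^j\mathcal E_i\leq M\Delta^{j-1}\mathcal E_i\Delta+M\Delta^{j-1}\mathcal E_{i+1}$. Iterating this inclusion we obtain $M\Delta^{k+e}\mathcal E\leq M\Delta^k$. Let $R$ be the inverse image of $M\Delta^{k+e}\mathcal E$ in $B$. It is $S$-invariant and normal in $\Lambda$, and
$$T_{b+k+e}\leq R\leq[B,{}_kS]B'\leq T_k.$$
This proves (\ref{between}).

The lower central series of $\Lambda/R$ can now be refined to an $S$-invariant central series of length at most $cr$ whose factors are centralized by $S$. By Kaloujnine's theorem $[\Lambda,\gamma_{cr}(S)]\leq R\leq T_k$.
\end{proof}

The next proposition is our solubility criterion. It makes no assumption on the subgroups $C_H(a)$.

\begin{proposition}\label{criterion}
Let $A$ act on a finite $p$-group $H$. Let $\ell_1,\dots,\ell_s$ be lines, and let $Y_i$ be an $A$-invariant normal subgroup of $H_{\ell_i}$. Assume the following.
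\begin{enumerate}
\item For every line $\ell$ we have $L(H)_\ell=\sum_{\ell_i=\ell}L(H,Y_i)$.
\item For every $i$ the subgroup
$$\Sigma_i=\langle\, Y_i^{H_P}\mid P\text{ is a plane containing }\ell_i\,\rangle$$
has derived length at most $t$.
\end{enumerate}
Then $H$ has $\{s,t,q\}$-bounded derived length.
\end{proposition}

\begin{proof}
Put $S_i=Y_i^{\Sigma_i}$. We first record a property of these subgroups. If $B\geq C$ are $A$-invariant normal subgroups of $H$ and $B/C$ is abelian, then
\begin{equation}\label{absorb}
[B,S_i]\leq(\Sigma_i\cap B)C.
\end{equation}
Indeed, $B/C$ is generated by the images of the subgroups $B_P$, where $P$ is a plane containing $\ell_i$, and $[B_P,Y_i]\leq\Sigma_i\cap B$. Thus $Y_i$ acts trivially on the $\Sigma_i$-module $B/(\Sigma_i\cap B)C$, and so does its normal closure $S_i$.

We will prove the following statement by induction on $j\geq0$.
\smallskip

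\noindent$(*)$ {\it For every $n\geq1$ there is a characteristic subgroup $N$ of $H$ such that $H/N$ has $\{j,n,s,q\}$-bounded derived length and $N$ is generated by its intersections with the subgroups $\gamma_n(S_i)^{(j)}$, $i=1,\dots,s$.}
\smallskip

\noindent For $j=t$ and $n=1$ the subgroup $N$ is trivial, so this will prove the proposition.

Let $j=0$. Apply Proposition \ref{cover} to $L=L(H)$ with $J_i=L(H,Y_i)$ and $m=n+1$. If $P$ is a plane containing $\ell_i$, then $[H_P,Y_i]\leq\Sigma_i$ and $[\Sigma_i,Y_i]\leq S_i$, whence $[H_P,{}_{n+1}Y_i]\leq\gamma_n(S_i)$. As $L$ is the sum of the corresponding subrings $L_P$, we get $T_i(n+1)\leq L(H,\gamma_n(S_i))$. So we can take $N=\gamma_c(H)$ for a suitable $\{n,s,q\}$-bounded $c$.

Now assume $(*)$ for some $j$, and fix $n$. Let $n'\geq n$ be a number supplied by Lemma \ref{stab} for $c=s+2$ and $k=s+2+n$. Put
$$E_i=\gamma_n(S_i),\qquad F_i=\gamma_{n'}(S_i)\leq E_i.$$
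Let $N$ be the subgroup given by $(*)$ for $j$ and $n'$, so that $N$ is generated by the subgroups $N\cap F_i^{(j)}$. In the rest of the proof $\gamma_k$ stands for $\gamma_k(N)$. We will show that
\begin{equation}\label{layer}
\gamma_a=\gamma_{a+1}\langle\,\gamma_a\cap E_i^{(j+1)}\mid 1\leq i\leq s\,\rangle\quad\text{for all } a\geq2s+3.
\end{equation}
Then $\gamma_{2s+3}$ will satisfy $(*)$ for $j+1$ and $n$.

Fix $a\geq2s+3$ and put $b=a-s-1$. The group $M=\gamma_b/\gamma_{a+1}$ is abelian and is centralized by $\gamma_{s+2}$. We can therefore form the semidirect product
$$\Lambda=M\rtimes(N/\gamma_{s+2}).$$
Conjugation induces an action of $H$ on $\Lambda$. An element $x\in N$ acts as conjugation by its image $\bar x$ in the complement $N/\gamma_{s+2}$. The subgroups
$$\Lambda_k=(\gamma_{b+k-1}/\gamma_{a+1})\rtimes(\gamma_k\gamma_{s+2}/\gamma_{s+2}),\qquad 1\leq k\leq s+3,$$
form a central series of $\Lambda$. In particular, $\Lambda$ has class at most $s+2$.

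For a subgroup $X\leq H$, define a subgroup of $\Lambda$ by
$$\Lambda(X)=\big((X\cap\gamma_b)\gamma_{a+1}/\gamma_{a+1}\big)\rtimes\big((X\cap N)\gamma_{s+2}/\gamma_{s+2}\big).$$
If $X_1$ is normal in $X$, then $\Lambda(X_1)$ is normal in $\Lambda(X)$. Checking on the two factors of $\Lambda(X)$, we see that
\begin{equation}\label{functor}
\Lambda(X)'\leq\Lambda(X'),\qquad [\Lambda(X),F]\leq\Lambda(X_1)
\end{equation}
whenever $X_1$ is normal in $X$ and $F\leq H$ satisfies $[X,F]\leq X_1$.

Fix $i$. Each factor $\Lambda_k/\Lambda_{k+1}$ is a direct product of at most two lower central factors of $N$. So (\ref{absorb}) gives $[\Lambda_k,S_i]\leq\Lambda(\Sigma_i)\Lambda_{k+1}$. The subgroup $\Lambda(\Sigma_i)\Lambda_{k+1}$ is $S_i$-invariant and normal in $\Lambda(\Sigma_i)\Lambda_k$, and hence $S_i$ centralizes the quotient. It follows that $[\Lambda,{}_{s+2}S_i]\leq\Lambda(\Sigma_i)$. Applying (\ref{functor}) along the series $\Sigma_i\geq S_i\geq\gamma_2(S_i)\geq\dots$, we obtain $[\Lambda,{}_{s+2+n}S_i]\leq\Lambda(E_i)$. By the choice of $n'$ this implies the case $k=0$ of the inclusion
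\begin{equation}\label{derived}
[\Lambda,F_i^{(k)}]\leq\Lambda(E_i^{(k)})\quad\text{for all } k\geq0.
\end{equation}

Suppose that (\ref{derived}) holds for $k$, and write $F=F_i^{(k)}$ and $B=[\Lambda,F]$. Both $B$ and $BF$ are normal in $\Lambda\rtimes F$, and therefore so is $[B,BF]=B'[B,F]$. By the three subgroup lemma and (\ref{functor}),
$$[\Lambda,F']\leq B'[B,F]\leq\Lambda(E_i^{(k+1)}).$$
This proves (\ref{derived}).

Let $R_i$ be the normal closure in $\Lambda$ of the set of all $\bar x$ with $x\in N\cap F_i^{(j)}$. It is contained in the subgroup generated by these elements and $[\Lambda,F_i^{(j)}]$. By (\ref{derived}) and (\ref{functor}),
$$R_i\leq\Lambda(E_i^{(j)}),\qquad R_i'\leq\Lambda(E_i^{(j+1)}).$$

Modulo $\gamma_{a+1}$, the group $\gamma_a$ is generated by commutators $g=[u,x_1,\dots,x_{s+1}]$, where $u\in\gamma_b$ and each $x_k$ lies in one of the $s$ subgroups $N\cap F_i^{(j)}$. Two of the $x_k$ lie in the same subgroup $N\cap F_i^{(j)}$. The image of $g$ in $M$ is the commutator $[u\gamma_{a+1},\bar x_1,\dots,\bar x_{s+1}]$ computed in $\Lambda$. Two of its entries belong to the normal subgroup $R_i$, so it lies in
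$$M\cap R_i'\leq(E_i^{(j+1)}\cap\gamma_b)\gamma_{a+1}/\gamma_{a+1}.$$
Since $g\in\gamma_a$, we conclude that $g\in(\gamma_a\cap E_i^{(j+1)})\gamma_{a+1}$. This establishes (\ref{layer}) and finishes the proof.
\end{proof}

We can now deal with $p$-groups.

\begin{proposition}\label{pgroup}
Let $A$ act on a finite $p$-group $G$ so that $G_W$ has derived length at most $d$ for every hyperplane $W$. Then $G$ has $\{d,q\}$-bounded derived length.
\end{proposition}

\begin{proof}
Suppose not. Then, for some fixed $d$ and $q$, there is a sequence of groups satisfying the hypothesis whose derived lengths are unbounded. The prime $p$ may vary along the sequence. By a \emph{family} we mean a choice of one $A$-invariant subgroup in each group of the sequence, and we now let $G$ denote the family consisting of the groups themselves. Operations on families and inclusions between them are understood termwise. Call a family \emph{small} if the derived lengths of its terms are bounded, and \emph{large} otherwise.

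Consider the finitely many pairs $(Q,\delta)$, where $Q$ is a plane and $\delta$ is a function from the set of hyperplanes containing $Q$ to $\{0,1,\dots,d\}$. For a family $X$ put
$$X(Q,\delta)=X_Q\cap\bigcap_{W\geq Q}(G_W)^{(\delta(W))},$$
where $W$ runs over the hyperplanes containing $Q$. This family is normal in $X_Q$. It equals $X_Q$ if $\delta=0$, and it is trivial if $\delta$ takes the value $d$. For a three-dimensional subspace $U\geq Q$ put
$$X(Q,\delta,U)=\langle\,X(Q,\delta)^{X_W}\mid W\text{ is a hyperplane containing }U\,\rangle.$$
We say that $(Q,\delta)$ is \emph{tame} for $X$ if $X(Q,\delta,U)$ is small for every such $U$.

A pair which is tame for $X$ is tame for every family contained in $X$. Choose a large family $H$ with the greatest possible number of tame pairs. Then all large families contained in $H$ have the same tame pairs as $H$, and we simply call these pairs tame. Let
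$$K=\langle\,H(Q,\delta)\mid(Q,\delta)\text{ is tame}\,\rangle.$$
We obtain a contradiction by showing that $K$ is both large and small.

We claim that for every pair $(Q,\delta)$ and every large family $X\leq H$ there are a large family $Y\leq X$ and an integer $n\geq0$ such that
\begin{equation}\label{descent}
[Y(Q,\delta),{}_nY_Q]\leq K.
\end{equation}
Note that (\ref{descent}) remains true if $n$ is increased or $Y$ is replaced by a smaller family. We argue by downward induction on $\sum_W\delta(W)$. If $(Q,\delta)$ is tame, we can take $Y=X$ and $n=0$.

Suppose that $(Q,\delta)$ is not tame. Then $\delta(W)<d$ for all $W$. Let $\delta_W$ be obtained from $\delta$ by increasing its value at $W$ by one. Using the induction hypothesis once for each $W$, and shrinking $X$ accordingly, we may assume that for some $n$
\begin{equation}\label{deeper}
[X(Q,\delta_W),{}_nX_Q]\leq K\quad\text{for all hyperplanes }W\geq Q.
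\end{equation}
The pair $(Q,\delta)$ is not tame for $X$, so $Y=X(Q,\delta,U)$ is large for some $U$. For each hyperplane $W\geq U$, the generating subgroup $X(Q,\delta)^{X_W}$ of $Y$ lies in the normal subgroup $(G_W)^{(\delta(W))}$ of $G_W$. Hence Lemma \ref{focal}, applied to $Y$ and the subspace $Q$, gives
$$Y_Q=\prod_{W\geq U}Z(W),$$
where $Z(W)$ is normal in $Y_Q$ and contained in $(G_W)^{(\delta(W))}$. The commutator $[Y(Q,\delta),Z(W)]$ lies both in $Y(Q,\delta)$ and in $(G_W)^{(\delta(W)+1)}$. Therefore
$$[Y(Q,\delta),Y_Q]\leq\prod_{W\geq U}Y(Q,\delta_W).$$
All these factors are normal in $Y_Q$, so (\ref{deeper}) yields $[Y(Q,\delta),{}_{n+1}Y_Q]\leq K$. The claim is proved.

Apply the claim with $\delta=0$ to each plane in turn. We obtain a large family $Y\leq H$ and an integer $n$ such that $\gamma_n(Y_Q)\leq K$ for all planes $Q$. By Lemma \ref{planes} we have $\gamma_c(Y)\leq K$ for some $c$. Thus $K$ is large.

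It remains to check that Proposition \ref{criterion} applies to the terms of $K$ with fixed parameters $s$ and $t$. For each line $\ell$ and each tame pair $(Q,\delta)$ put
$$Y(\ell,Q,\delta)=K_\ell\cap H(Q,\delta)^{K_{Q+\ell}}.$$
The number of these subgroups is $\{d,q\}$-bounded. By Lemma \ref{focal}, applied to $K$ and the subspace $\ell$, each $Y(\ell,Q,\delta)$ is normal in $K_\ell$ and condition (1) of Proposition \ref{criterion} holds.

To verify condition (2), choose a three-dimensional subspace $U$ containing $Q+\ell$. If $P$ is a plane containing $\ell$, then $\dim(U+P)\leq4$. Since $\dim V=5$, there is a hyperplane $W\geq U+P$. Both $K_{Q+\ell}$ and $K_P$ are contained in $H_W$, and so
$$Y(\ell,Q,\delta)^{K_P}\leq H(Q,\delta)^{H_W}\leq H(Q,\delta,U).$$
The last family does not depend on $P$, and it is small because $(Q,\delta)$ is tame. Hence condition (2) holds, with one value of $t$ for all terms of $K$. By Proposition \ref{criterion} the family $K$ is small, a contradiction.
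\end{proof}

\begin{proof}[Proof of Theorem A3]
Passing to a subgroup of $A$, we may assume that $|A|=q^5$. By Glauberman's theorem \cite{Gla}, a finite $q'$-group acted on by an elementary abelian $q$-group of rank at least three is soluble if the centralizers of all nontrivial elements of that group are soluble. So $G$ is soluble. By Thompson's theorem \cite{Th}, the Fitting height of a finite soluble group with a coprime automorphism of prime order is bounded in terms of the Fitting height of its centralizer. Hence $G$ has $d$-bounded Fitting height.

Each factor of the Fitting series of $G$ is the direct product of its Sylow subgroups. These are $A$-invariant and satisfy the hypothesis of Proposition \ref{pgroup}. Thus every factor has $\{d,q\}$-bounded derived length, and the same is true of $G$.
\end{proof}

\section{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
Suppose that every $C_G(a)$ has an open soluble subgroup. Since $A$ is finite, the $A$-invariant open normal subgroups of $G$ form a base of neighbourhoods of the identity. We can therefore choose such a subgroup $N$ with $C_N(a)$ soluble for all $a\in A^{\#}$. If all the centralizers $C_G(a)$ are soluble, we take $N=G$. It is enough to show that $N$ is soluble.

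Let $d\geq1$ bound the derived lengths of the finitely many subgroups $C_N(a)$. If $M$ is an $A$-invariant open normal subgroup of $N$, then $C_{N/M}(a)=C_N(a)M/M$ has derived length at most $d$ for all $a\in A^{\#}$. By Theorem A3 there is a number $k$, independent of $M$, such that $N^{(k)}\leq M$. The subgroups $M$ have trivial intersection, so $N^{(k)}=1$.
\end{proof}

\end{document}
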